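\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\LD}{\mathcal{L}_D}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Small diffusion limit of a periodic principal eigenvalue]{Small diffusion limit of the principal eigenvalue for a time-periodic parabolic operator: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Lou, Peng and Zhou determined the small diffusion limit of the principal eigenvalue of a one-dimensional time-periodic parabolic operator with Neumann boundary conditions, in terms of the periodic solutions of an ordinary differential equation. We give a short, elementary proof of their theorem. The eigenfunction is compared, on a finite time interval, with a sum of explicit functions; no change of variables and no gluing of super-solutions is needed. The same proof allows infinitely many periodic solutions, degenerate or not.
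\end{abstract}

\maketitle

\section{Introduction}

This note concerns the eigenvalue problem
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t\varphi-D\partial_{xx}\varphi-\partial_xm\,\partial_x\varphi+V\varphi=\lambda(D)\varphi&\text{in }(0,1)\times\mathbb{R},\\
\partial_x\varphi(0,t)=\partial_x\varphi(1,t)=0&\text{for }t\in\mathbb{R},\\
\varphi(x,t+T)=\varphi(x,t)&\text{in }(0,1)\times\mathbb{R}.
\end{cases}
\end{equation}
Here $D>0$, and $m\in C^{2,1}(Q)$ and $V\in C(Q)$ are given on $Q:=[0,1]\times\mathbb{R}$. Both are periodic, which always means $T$-periodic in $t$. We write $\lambda(D)$ for the principal eigenvalue provided by the Krein--Rutman theorem (see \cite{Hess}) and $\varphi$ for a principal eigenfunction, which is positive on $Q$. As $V$ is merely continuous, $\varphi$ is a strong solution: it lies locally in $W^{2,1}_p$ for every $p<\infty$, and $\varphi,\partial_x\varphi\in C(Q)$.

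Throughout, $b:=\partial_xm$ and $r_+:=\max\{r,0\}$, and a hat denotes the mean over one period in $t$. For a function $g$ on $Q$ and a periodic curve $P:\mathbb{R}\to[0,1]$ we put $g_P(t):=g(P(t),t)$, so that $\hat g_P$ is the mean of $g$ along $P$.

For elliptic operators, the limit $D\to0$ has a long history \cite{DEF,FW}. Kifer \cite{K80,K90} treated drifts with hyperbolic invariant sets, under Dirichlet conditions or on compact manifolds. Chen and Lou \cite{CL} solved the Neumann problem for non-degenerate gradient drifts. Recent work covers degenerate zeros of an autonomous drift on the circle \cite{Ko} and cooperative elliptic systems \cite{Liu}. For the time-periodic problem \eqref{eq:main}, Peng and Zhao \cite{PZ} found the limit when $m$ is monotone in $x$. Liu, Lou, Peng and Zhou \cite{LLPZ} then discovered that in general it is governed by the periodic solutions of
\begin{equation}\label{eq:ode}
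\dot P(t)=-b(P(t),t).
\end{equation}
They assume that
\begin{equation}\label{eq:bdry}
b(0,t)\neq0\quad\text{and}\quad b(1,t)\neq0\qquad\text{for all }t.
\end{equation}
Let $\cP$ be the set of periodic solutions $P:\mathbb{R}\to[0,1]$ of \eqref{eq:ode}. Let $\cE\subset\{0,1\}$ contain $0$ exactly when $\hat b(0)<0$, and $1$ exactly when $\hat b(1)>0$. We regard the elements of $\cE$ as constant curves. The main result of \cite{LLPZ} is the following.

\begin{Thm}[{\cite[Theorem 1.2]{LLPZ}}]\label{thm:LLPZ}
Assume \eqref{eq:bdry}.

\noindent{\rm(i)} Suppose that $\cP=\{P_1,\dots,P_N\}$ with $N\ge1$, and that $\partial_{xx}m(P_i(t),t)\ne0$ for all $i$ and $t$. Then
\[
\lim_{D\to0}\lambda(D)=\min\left\{\min_{x\in\cE}\hat V(x),\ \min_{1\le i\le N}\frac1T\int_0^T\big(V+[\partial_{xx}m]_+\big)(P_i(t),t)\dd t\right\}.
\]

\noindent{\rm(ii)} If $\cP=\emptyset$, then $\lim_{D\to0}\lambda(D)=\min_{x\in\cE}\hat V(x)$.
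\end{Thm}

Here $\min\emptyset=+\infty$. In \cite{LLPZ} both endpoints enter the minimum, with a convention $\partial_{xx}\hat m=\pm\infty$ that assigns the value $\hat V(x)$ to an endpoint $x\in\cE$ and $+\infty$ to any other endpoint. The two formulations are therefore the same.

We prove a stronger statement, with no assumption on $\cP$. Define
\[
a_P(t):=\begin{cases}\partial_xb(P(t),t)&\text{if }P\in\cP,\\ 0&\text{if }P\in\cE,\end{cases}
\qquad\qquad
\Lambda(P):=\hat V_P+[\hat a_P]_+.
\]

\begin{Thm}\label{thm:general}
Assume \eqref{eq:bdry}. Then
\begin{equation}\label{eq:limit}
\lim_{D\to0}\lambda(D)=\lambda_*:=\min_{P\in\cP\cup\cE}\Lambda(P).
\end{equation}
\end{Thm}

Theorem \ref{thm:LLPZ} follows at once: if $a_P$ never vanishes, it has a fixed sign, and then $[\hat a_P]_+$ is the mean of $[a_P]_+$. Three small changes in the proof also relax \eqref{eq:bdry}.

\begin{Thm}\label{thm:weak}
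Formula \eqref{eq:limit} holds whenever neither $b(0,\cdot)$ nor $b(1,\cdot)$ changes sign.
\end{Thm}

This contains the result on degenerate drifts in \cite[Theorem 1.3]{LLPZ}, where all periodic solutions are constants. Drifts that change sign at an endpoint are not considered here.

The main work in \cite{LLPZ} is the lower bound. Two changes of variables straighten the periodic solutions and give the drift a fixed sign between them. A periodic super-solution is then glued together from pieces living on a cascade of scales in $D$. We avoid constructing a global periodic super-solution. Our argument runs as follows.

\begin{itemize}
\item[(i)] To each $P\in\cP\cup\cE$ we attach a Gaussian of width $\sqrt D$. One computation shows when it is a local sub-solution and when it is a local super-solution. The first case gives the upper bound.

\item[(ii)] Given $\mu<\lambda_*$, we add up the Gaussians of those $P$ with $\hat V_P\le\mu$, with exponentially large amplitudes. Their sum $H$ is a super-solution up to a vanishing error, and it has an arbitrarily large surplus near these curves.

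\item[(iii)] If $\lambda(D)\le\mu$, we scale $\varphi$ so that it touches $1+H$ from below at time $0$, and follow \eqref{eq:ode} backward from the limiting contact point. A barrier $B$ along this single trajectory, independent of $D$, gives $\varphi\le B+H$ with $B<1$ at the contact point. This is a contradiction.
\end{itemize}

The Gaussian with a logistic coefficient, and its truncation by a constant, are taken from \cite[Lemma 2.2]{LLPZ}, where they are used for a linear model drift. The barrier $B$ uses the quadratic penalization familiar from viscosity solutions \cite{CIL}. It is an analytic version of the fact that a diffusion with small noise follows the flow for a finite time \cite{FW}. What we add is the combination (ii)--(iii). No result of these papers is used in the proofs.

Section \ref{S2} proves Theorem \ref{thm:general}, and hence Theorem \ref{thm:LLPZ}. Section \ref{S3} proves Theorem \ref{thm:weak}. The standard comparison principle that we use is recorded in the Appendix.

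\section{Proof of Theorem \ref{thm:general}}\label{S2}

In this section we assume \eqref{eq:bdry} and write
\[
\LD:=\partial_t-D\partial_{xx}-b\,\partial_x+V,\qquad L:=\|\partial_xb\|_{L^\infty}.
\]
Every $P\in\cP$ takes values in $(0,1)$, since $\dot P$ would vanish at a contact with an endpoint. By the Arzel\`a--Ascoli theorem $\cP$ is compact in the uniform norm, and $\Lambda$ is continuous on it. The next lemma shows that $\cP\cup\cE\ne\emptyset$, so the minimum in \eqref{eq:limit} exists.

\begin{lemma}\label{lem:path}
For each $x_0\in[0,1]$ there are $P\in\cP\cup\cE$ and a Lipschitz curve $\gamma:(-\infty,0]\to[0,1]$ such that $\gamma(0)=x_0$, $\gamma(t)-P(t)\to0$ as $t\to-\infty$, and
\begin{equation}\label{eq:onesided}
(x-\gamma(t))\big(b(x,t)+\dot\gamma(t)\big)\le L(x-\gamma(t))^2\quad\text{for all }x\in[0,1]\text{ and a.e. }t<0.
\end{equation}
\end{lemma}

\begin{proof}
Extend $b$ by $b(0,t)$ for $x<0$ and by $b(1,t)$ for $x>1$, and solve \eqref{eq:ode} backward from $\gamma(0)=x_0$. Clearly \eqref{eq:onesided} holds as long as $\gamma$ solves \eqref{eq:ode} in $[0,1]$.

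Suppose that $\gamma$ stays in $[0,1]$. By uniqueness, $\gamma(t-T)-\gamma(t)$ does not change sign, so $\gamma(-nT)$ is monotone in $n$ and converges. By continuous dependence, $\gamma(\cdot-nT)$ converges uniformly on $[-T,0]$ to a solution $P$ with $P(-T)=P(0)$. This is the required element of $\cP$.

Otherwise $\gamma$ first leaves $[0,1]$, going backward, at a time $\tau\le0$, say through $0$. This forces $b(0,\cdot)<0$, so $0\in\cE$. Take $P\equiv0$ and redefine $\gamma:=0$ on $(-\infty,\tau]$. There $x\,b(x,t)\le x\,(b(x,t)-b(0,t))\le Lx^2$, which is \eqref{eq:onesided}. The endpoint $1$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $P\in\cP\cup\cE$, $\mu\in\mathbb{R}$ and $y:=x-P(t)$. In each of the two cases below there are positive periodic functions $f,\kappa\in C^1(\mathbb{R})$ and constants $c,\delta>0$, all independent of $D$, such that
\[
G(x,t):=f(t)\exp\Big(-\frac{\kappa(t)\,y^2}{2D}\Big)
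\]
satisfies the stated inequality in the tube $\{(x,t)\in Q:|y|\le\delta\}$.
\begin{itemize}
\item[(i)] If $\mu>\Lambda(P)$, then $(\LD-\mu)G\le-c\,(1+y^2/D)\,G$.
\item[(ii)] If $\hat V_P\le\mu<\Lambda(P)$, then $(\LD-\mu)G\ge c\,G$.
\end{itemize}
Moreover, the tube meets the line $x=0$ or $x=1$ only if $P$ is identically that endpoint, in which case $\partial_xG=0$ on that line.
\end{lemma}

\begin{proof}
In case (i) choose $k$ with $[\hat a_P]_+<k<\mu-\hat V_P$. In case (ii) we have $\hat a_P>0$, hence $P\in\cP$, and we choose $k$ with $\mu-\hat V_P<k<\hat a_P$. In both cases $k>0$, so
\[
\frac1{\kappa(t)}:=2\int_{-\infty}^t\exp\Big(-2\int_\tau^t(a_P(\sigma)-\hat a_P+k)\dd\sigma\Big)\dd\tau
\]
defines a positive periodic solution of $\dot\kappa=2\kappa\,(a_P-\hat a_P+k-\kappa)$. Dividing by $\kappa$ and averaging gives $\hat\kappa=k$. Therefore
\[
f(t):=\exp\int_0^t\big(\hat V_P+k-V_P(\tau)-\kappa(\tau)\big)\dd\tau
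\]
is periodic. With $R:=y\,(b+\dot P)-a_Py^2$ we compute
\begin{align*}
\frac{(\LD-\mu)G}{G}
&=\frac{\dot f}{f}+\kappa+V-\mu+\frac{\kappa}{D}\Big[y\,(b+\dot P)-\Big(\frac{\dot\kappa}{2\kappa}+\kappa\Big)y^2\Big]\\
&=(\hat V_P+k-\mu)+(V-V_P)+\frac{\kappa}{D}\big[(\hat a_P-k)\,y^2+R\big].
\end{align*}
As $y\to0$, uniformly in $t$, we have $V-V_P\to0$, and $R=o(y^2)$ if $P\in\cP$. If $P\in\cE$, then $R=yb\le0$ for small $|y|$. The constants $\hat V_P+k-\mu$ and $\hat a_P-k$ are both negative in case (i) and both positive in case (ii). All assertions follow on taking $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:general}}]
{\bf Part I. The upper bound.} Fix $P\in\cP\cup\cE$ and $\mu>\Lambda(P)$. We show that $\lambda(D)\le\mu$ for small $D$. Take $G$ from Lemma \ref{lem:gauss}(i) and set
\[
M:=1+\frac{\|V-\mu\|_{L^\infty}}{c},\qquad \eta:=\frac1M\min_t f(t)e^{-\kappa(t)M/2}<\min f.
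\]
For small $D$ the set $\{G>\eta\}$ lies in the tube $\{|y|\le\delta\}$. On this set $(1+y^2/D)\,G\ge M\eta$, because either $y^2/D\ge M$ or $G\ge M\eta$. Hence
\[
(\LD-\mu)(G-\eta)\le-cM\eta+\|V-\mu\|_{L^\infty}\,\eta\le0\quad\text{on }\{G>\eta\}.
\]
Scale $\varphi$ so that $\varphi\ge G$ at $t=0$. The positive function $u:=e^{(\mu-\lambda(D))t}\varphi$ solves $(\LD-\mu)u=0$. Proposition \ref{prop:comp}, applied to $G-\eta-u$, gives $G-\eta\le u$ for all $t\ge0$. At $x=P(t)$ this yields
\[
0<\min f-\eta\le e^{(\mu-\lambda(D))t}\max\varphi\quad\text{for all }t\ge0,
\]
so $\lambda(D)\le\mu$.

\medskip
\noindent{\bf Part II. The lower bound.} Fix $\mu<\lambda_*$. We show that $\lambda(D)>\mu$ for small $D$.

\smallskip
\noindent{\bf Step 1.} We construct $H$. Let
\[
\cS:=\{P\in\cP\cup\cE:\hat V_P\le\mu\}.
\]
Every $P\in\cS$ falls under Lemma \ref{lem:gauss}(ii); in particular $P\in\cP$ and $\hat a_P>0$. The set $\cS$ is finite. (In Theorem \ref{thm:LLPZ} this holds by assumption.) Indeed, $\cS$ is compact, and if $P_j\to P$ in $\cS$ with $P_j\ne P$, then $P_j-P$ never vanishes and
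\[
0=-\int_0^T\frac{\mathrm d}{\mathrm dt}\log|P_j-P|\dd t=\int_0^T\frac{b(P_j,t)-b(P,t)}{P_j-P}\dd t\longrightarrow T\hat a_P>0,
\]
which is absurd.

For $P\in\cS$, take $G,\kappa,\delta$ from Lemma \ref{lem:gauss}(ii). Let $\zeta\ge0$ be smooth, supported in $(-\delta,\delta)$ and equal to $1$ on $[-\delta/2,\delta/2]$. Put
\[
\beta:=\frac{\delta^2}{16}\min\kappa,\qquad H^P:=e^{\beta/D}\zeta(y)\,G,\qquad \cN^P:=\{(x,t)\in Q:\kappa y^2<\beta\}.
\]
Where $|y|\ge\delta/2$ we have $\kappa y^2/2\ge2\beta$, so $(\LD-\mu)H^P=O(D^{-1}e^{-\beta/D})$. Where $|y|\le\delta/2$ we have $(\LD-\mu)H^P\ge c\,e^{\beta/D}G>0$. The latter region contains $\cN^P$, on which $e^{\beta/D}G\ge e^{\beta/(2D)}\min f$.

Let $H:=\sum_{P\in\cS}H^P$ and $\cN:=\bigcup_{P\in\cS}\cN^P$, with $H=0$ and $\cN=\emptyset$ if $\cS$ is empty. Then $H\ge0$ is periodic, $\partial_xH=0$ at $x=0,1$, and $\cN$ does not depend on $D$. As $D\to0$,
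\begin{equation}\label{eq:H}
(\LD-\mu)H\ge-o(1)\ \text{ uniformly on }Q,\qquad(\LD-\mu)H\to+\infty\ \text{ uniformly on }\cN.
\end{equation}

\smallskip
\noindent{\bf Step 2.} We select a trajectory. Suppose that $\lambda(D)\le\mu$ along a sequence $D\to0$, so that $(\LD-\mu)\varphi\le0$. Scale $\varphi$ so that
\begin{equation}\label{eq:touch}
\varphi(\cdot,0)\le1+H(\cdot,0)\quad\text{on }[0,1],\quad\text{with equality at some point }x_D.
\end{equation}
Along a subsequence, $x_D\to x_0$. Let $\gamma$ and $P$ be given by Lemma \ref{lem:path} for this $x_0$.

There is a periodic $W\in C(Q)$ such that $W=V$ outside $\cN$ and $\hat W_P>\mu$. Indeed, take $W=V$ if $P\notin\cS$, and $W=V+A\,(\beta-\kappa y^2)_+$ with $A$ large if $P\in\cS$. Fix $\epsilon>0$ with $\hat W_P>\mu+2\epsilon$. Since $\gamma(t)-P(t)\to0$ as $t\to-\infty$, we can fix $s=-nT$, with $n\in\mathbb{N}$ large, such that
\[
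I(t):=\int_s^t\big(\mu+2\epsilon-W(\gamma(\tau),\tau)\big)\dd\tau\qquad\text{satisfies}\qquad I(0)<0.
\]

\smallskip
\noindent{\bf Step 3.} We compare $\varphi$ with $B+H$. By the uniform continuity of $W$, there is $K>2L$ such that
\begin{equation}\label{eq:K}
W(x,t)-W(x',t)+(K-2L)(x-x')^2\ge-\epsilon\quad\text{for all }x,x'\in[0,1],\ t\in\mathbb{R}.
\end{equation}
On $[0,1]\times[s,0]$ define, with $z:=x-\gamma(t)$,
\[
B(x,t):=\exp\big(I(t)+e^{K(t-s)}z^2\big).
\]
This positive function is smooth in $x$, Lipschitz in $t$ and independent of $D$. It satisfies
\[
B(\cdot,s)\ge1,\qquad \partial_xB(0,t)\le0\le\partial_xB(1,t),\qquad B(x_0,0)=e^{I(0)}<1.
\]
By \eqref{eq:onesided} and \eqref{eq:K}, almost everywhere,
\begin{align*}
\frac{(\LD-\mu)B}{B}
&=2\epsilon+V-W(\gamma(t),t)+e^{K(t-s)}\big[Kz^2-2z\,(b+\dot\gamma)\big]+O(D)\\
&\ge\epsilon+V-W+O(D).
\end{align*}
Thus, for small $D$, the function $(\LD-\mu)B$ is at least $\frac\epsilon2\min B$ outside $\cN$, and it is bounded below on $\cN$ uniformly in $D$. Together with \eqref{eq:H}, this shows that for small $D$
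\[
(\LD-\mu)(B+H)\ge0\quad\text{a.e. in }[0,1]\times[s,0].
\]
By \eqref{eq:touch} and periodicity, $\varphi\le1+H\le B+H$ at $t=s$. Proposition \ref{prop:comp}, applied to $\varphi-B-H$, gives $\varphi\le B+H$ at $t=0$. Evaluating at $x_D$ and using \eqref{eq:touch}, we obtain
\[
1\le B(x_D,0)\longrightarrow B(x_0,0)<1.
\]
This contradiction proves the lower bound, and with it \eqref{eq:limit}.
\end{proof}

\section{Proof of Theorem \ref{thm:weak}}\label{S3}

Assumption \eqref{eq:bdry} was used in three places. We give the replacement for each at $x=0$; the endpoint $x=1$ follows by the reflection $x\mapsto1-x$.

First, the last assertion of Lemma \ref{lem:gauss} requires that any $P\in\cP$ that touches $0$ be identically $0$. If $b(0,\cdot)\ge0$, then $\dot P\le LP$, so $P$ vanishes after any of its zeros. If $b(0,\cdot)\le0$, then $\dot P\ge-LP$, so $P$ vanishes before any of its zeros. In both cases periodicity gives $P\equiv0$.

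Second, suppose that the trajectory in Lemma \ref{lem:path} leaves $[0,1]$ through $0$, going backward. Since $\dot\gamma=-b(0,t)$ while $\gamma<0$, the function $b(0,\cdot)$ is negative somewhere. Hence $b(0,\cdot)\le0$ and $0\in\cE$, which is all that the proof needs.

Third, if $0\in\cE$ and $P\equiv0$, we use $a_P(t):=\partial_xb(0,t)+A\,b(0,t)$ in Lemma \ref{lem:gauss}, with $A>0$ so large that $\hat a_P\le0$. This leaves $\Lambda(P)=\hat V(0)$ unchanged, so case (ii) of the lemma cannot occur. Moreover,
\[
R=(x-Ax^2)\,b(0,t)+o(x^2)\le o(x^2)\quad\text{as }x\to0,
\]
which suffices for case (i). The rest of Section \ref{S2} applies unchanged. \qed

\appendix
\section{The comparison principle}

\begin{prop}\label{prop:comp}
Let $D>0$, $\mu\in\mathbb{R}$ and $w\in W^{2,1}_2((0,1)\times(t_1,t_2))$, with $w$ and $\partial_xw$ continuous up to the boundary and $w(\cdot,t_1)\le0$. Suppose that, on the set $\{w>0\}$,
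\[
(\LD-\mu)w\le0\ \text{ a.e.},\qquad \partial_xw\ge0\ \text{ at }x=0,\qquad \partial_xw\le0\ \text{ at }x=1.
\]
Then $w\le0$ on $[0,1]\times[t_1,t_2]$.
\end{prop}

\begin{proof}
Multiply the inequality by $w_+$ and integrate by parts in $x$. The boundary term $D\,[w_+\partial_xw]_{x=0}^{x=1}$ is non-positive, so for a.e. $t$,
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\int_0^1w_+^2\dd x
&\le\int_0^1\Big(-D|\partial_xw_+|^2+b\,w_+\partial_xw_++(\mu-V)\,w_+^2\Big)\dd x\\
&\le\Big(\frac{\|b\|_{L^\infty}^2}{4D}+\|V-\mu\|_{L^\infty}\Big)\int_0^1w_+^2\dd x.
\end{align*}
Gronwall's inequality gives $w_+\equiv0$.
\end{proof}

\end{document}
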